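\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Power-associative modules and simple nil superalgebras]{Irreducible power-associative modules and simple nil superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
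Albert's problem asks whether finite-dimensional commutative power-associative nilalgebras are solvable. Its analogue for superalgebras is answered in the negative, by means of simple examples in characteristic $5$. For ordinary algebras, over any field of characteristic not $2$ or $3$, it is shown that no fixed term of the derived series need be nilpotent, and hence none need annihilate the irreducible modules. Albert's problem itself remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Finite-dimensional Jordan nilalgebras are nilpotent \cite{ZSSS}. After Albert's work \cite{Albert}, the same was expected of commutative power-associative nilalgebras, until Suttles \cite{Suttles} found one of dimension $5$ that is solvable but not nilpotent. What is now called \emph{Albert's problem} \cite[Problem 1.1]{Dniester} asks whether these algebras are always solvable in characteristic not $2$ or, equivalently, whether none of them is simple. With restrictions on the characteristic, the answer is known to be affirmative up to dimension $9$ \cite{QG}. Naurazbekova and Umirbaev \cite{NU} have recently constructed a simple commutative algebra whose multiplication operators are all nilpotent, but it is neither nil nor power-associative.

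We do not solve Albert's problem. We settle, in the negative, two questions that lie next to it.

The first one concerns modules. A simple nilalgebra would coincide with all its derived powers, and would act irreducibly on itself. So Albert's problem would be solved by an analogue of Lie's theorem, stating that the square of a nilalgebra, or some other fixed derived power, annihilates its irreducible modules. Guti\'errez Fern\'andez, Grishkov, and Quintero Vanegas \cite{GGQ} proved this for the square, for algebras of dimension at most $5$ in the variety of nilindex at most $4$. We show that no derived power works in general, even in characteristic $0$ (Corollary \ref{co:derived}), and that the restriction on the dimension in their result cannot be dropped (Theorem \ref{th:four}).

The second question is Albert's problem for superalgebras. Superalgebras are a classical source of counterexamples in nonassociative algebra \cite{Shestakov}, and the question of nilpotency for commutative power-associative ones has been studied by Hern\'andez, da Rocha, and Rodrigues \cite{HRR}. We give simple commutative power-associative nil superalgebras of dimension $4n+1$, for all $n\geq 1$, over any field of characteristic $5$ (Theorem \ref{th:main}). We know of no previous simple example.

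\smallskip

Throughout, $\FF$ is a field of characteristic not $2$, and algebras are commutative, but not necessarily associative. (Grassmann algebras and algebras of operators are the only exceptions.) Powers are defined by $x^1=x$ and $x^{n+1}=xx^n$, and $L_x$ denotes the multiplication by $x$. An algebra is \emph{power-associative} if it satisfies $x^ix^j=x^{i+j}$ for all $i,j\geq 1$. It is then \emph{nil}, of \emph{nilindex} at most $n$, if it also satisfies $x^n=0$. Identities are understood strictly, that is, they must survive any extension of scalars. This is automatic for infinite $\FF$. The \emph{derived powers} of $\cA$ are $\cA^{(0)}=\cA$ and $\cA^{(k+1)}=\cA^{(k)}\cA^{(k)}$, and $\cA$ is \emph{solvable} if one of them is $0$.

\medskip

Section \ref{se:prelim} collects some facts on modules and superalgebras. In Section \ref{se:twisted} the regular module of an associative algebra is deformed by means of an integration operator. This gives a family of nilalgebras whose smallest member is Suttles' algebra. Section \ref{se:four} deals with nilindex $4$. The simple superalgebras appear in Section \ref{se:super}, and Section \ref{se:five} shows that the smallest of them have the least possible dimension, and that this dimension forces the characteristic to be $5$.

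\bigskip

\section{Modules and superalgebras}\label{se:prelim}

\subsection{Modules}
Let $\cN$ be a power-associative algebra, $\cM$ a vector space, and $\cN\rightarrow\End_\FF(\cM)$, $x\mapsto L_x$, a linear map. The \emph{split null extension} is the space $\cN\oplus\cM$ with the product
\[
(x+m)(x'+m')=xx'+L_xm'+L_{x'}m.
\]
If it is power-associative, $\cM$ is called a \emph{power-associative module}. In this case, the identity $z^2z^2=z^4$, for $z=x+m$, gives
\begin{equation}\label{eq:module}
4L_{x^2}L_x=2L_x^3+L_xL_{x^2}+L_{x^3}.
\end{equation}
The next criterion deals with all the powers at once, so it requires no assumption on the characteristic.

\begin{lemma}\label{le:criterion}
Assume that for any $x$, in any scalar extension of $\cN$, there are operators $d_1=1,d_2,d_3,\dots$ on the extended module such that
\[
d_{i+j}=L_{x^i}d_j+L_{x^j}d_i
\]
for all $i,j\geq 1$. Then $\cM$ is a power-associative module, and $(x+m)^n=x^n+d_nm$.
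\end{lemma}
\begin{proof}
The elements $z_n=x^n+d_nm$ satisfy $z_1=x+m$ and $z_iz_j=z_{i+j}$.
\end{proof}

In characteristic $0$ the following result is due to Gerstenhaber \cite{Gerstenhaber}. The proof below is the usual chain rule argument for polynomial automorphisms (see \cite[Lemma 2.1]{NU}).

\begin{proposition}\label{pr:Engel}
If $\cA$ is a power-associative algebra of nilindex at most $n$, then $L_a$ is nilpotent for any $a\in\cA$.
\end{proposition}
\begin{proof}
There is a polynomial $g\in X\FF[s][X]$ with $g(X-sX^2)\equiv X$ modulo $X^n$. Hence $g(x-sx^2)=x$ for any $x$ in $\cA\otimes\FF[s,\varepsilon]/(\varepsilon^2)$. Take $x=a+\varepsilon b$, so that $x-sx^2=a-sa^2+\varepsilon(1-2sL_a)b$. The coefficients of $\varepsilon$ show that $1-2sL_a$ has a left inverse in $\End_\FF(\cA)[s]$. This inverse must be $\sum_{k\geq 0}(2sL_a)^k$, so the sum is finite.
\end{proof}

\subsection{Superalgebras}
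Let $G=G_\ev\oplus G_\od$ be the Grassmann algebra on countably many generators. The \emph{Grassmann envelope} of a superalgebra $\cS=\cS_\ev\oplus\cS_\od$ is
\[
G(\cS)=(G_\ev\otimes\cS_\ev)\oplus(G_\od\otimes\cS_\od),\qquad (g\otimes a)(h\otimes b)=gh\otimes ab.
\]
The superalgebra $\cS$ is called commutative, power-associative, or nil, if $G(\cS)$ is so. Commutativity means that $ab=-ba$ for odd $a$ and $b$, and $ab=ba$ if one of them is even.

If $\cS$ is commutative and $\xi$ is a generator of $G$, the subalgebra $(1\otimes\cS_\ev)\oplus(\xi\otimes\cS_\od)$ of $G(\cS)$ is the split null extension of $\cS_\ev$ by $\cS_\od$. For a finite-dimensional nil Jordan superalgebra this subalgebra is nilpotent, and it follows that $\cS^2\neq\cS$ unless $\cS=0$. Thus there are no simple examples among Jordan superalgebras.

\bigskip

\section{Twisted regular modules}\label{se:twisted}

Consider a truncated polynomial algebra
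\[
\cR=\FF[y_1,\dots,y_r]/(y_1^{n_1+1},\dots,y_r^{n_r+1}).
\]
It has a basis formed by the monomials that divide $t=y_1^{n_1}\cdots y_r^{n_r}$. We assume that the degree $d=n_1+\dots+n_r$ of $t$ is at least $2$. Given $\lambda_1,\dots,\lambda_r\in\FF$, define the \emph{weight} of a monomial by $\lambda(y_1^{i_1}\cdots y_r^{i_r})=\sum_j i_j\lambda_j$.

\begin{df}
The weights are \emph{admissible} if the monomials in the basis of $\cR$ with weight $0$ are precisely $1$ and $t$.
\end{df}

\begin{example}\label{ex:weights}
The following weights are admissible.
\begin{enumerate}
\item $t=y^nz$, with $\lambda(y)=1$ and $\lambda(z)=-n$, if the characteristic is $0$ or greater than $n$.
\item $t=y^p$, with $\lambda(y)=1$, if the characteristic is $p$.
\item $t=y_1\cdots y_d$, with $\lambda_1+\dots+\lambda_d=0$ and no nonempty proper subsum equal to $0$. These conditions remove finitely many proper subspaces from a hyperplane, so they can be met in any large enough field.
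\end{enumerate}
\end{example}

Fix admissible weights. Put $\cB=\cR/\FF t$, and let $\cN$ and $\cR_+$ be the maximal ideals of $\cB$ and $\cR$. Then $\cN$ is an associative algebra with $\cN^d=0$. As $t\cR_+=0$, the space $\cR_+$ is a $\cB$-module.

The derivation of $\cR$ that multiplies each monomial by its weight kills $t$, so it induces a derivation $\partial:\cB\rightarrow\cR_+$. Define
\[
\nabla:\cB\longrightarrow\cR_+,\qquad \nabla m=\partial m+mt.
\]
This map sends $1$ to $t$, and any other basic monomial $\mu$ of $\cB$ to $\lambda(\mu)\mu$. Hence it is bijective. Besides,
\begin{equation}\label{eq:Leibniz}
\nabla(gm)=m\,\partial g+g\,\nabla m
\end{equation}
for $g,m\in\cB$. We will identify each $f\in\cB$ with the operator $m\mapsto fm$ on $\cB$.

\begin{df}
For $f\in\cB$, let $K_f$ be the operator on $\cB$ given by $K_fm=\nabla^{-1}(m\,\partial f)$. The \emph{twisted regular module} $\cM$ is a copy of $\cB$, on which $f\in\cN$ acts by
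\[
L_f=f+2K_f.
\]
\end{df}

Write $[\nu]$ for a monomial $\nu\neq t$ regarded as an element of $\cM$. For a monomial $\mu\in\cN$, and with $\mu\nu$ computed in $\cR$, the action is
\begin{equation}\label{eq:table}
L_\mu[\nu]=
\begin{cases}
\dfrac{3\lambda(\mu)+\lambda(\nu)}{\lambda(\mu)+\lambda(\nu)}\,[\mu\nu]&\text{if $\mu\nu\neq 0,t$,}\\[8pt]
2\lambda(\mu)[1]&\text{if $\mu\nu=t$,}\\[2pt]
0&\text{if $\mu\nu=0$.}
\end{cases}
\end{equation}
In particular, $L_\mu[1]=3[\mu]$.

The two formulas in the next lemma are the chain rule and integration by parts.

\begin{lemma}\label{le:parts}
Let $f\in\cB$, $K=K_f$, and $\chi\in\FF[X]$. Then
\[
K_{\chi(f)}=K\chi'(f),\qquad \chi(f)K=K\chi(f)+K\chi'(f)K.
\]
\end{lemma}
\begin{proof}
The first formula follows from $\partial\bigl(\chi(f)\bigr)=\chi'(f)\partial f$. For $g,m\in\cB$, equation \eqref{eq:Leibniz} gives
\[
\nabla(gKm)=(Km)\,\partial g+gm\,\partial f.
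\]
Applying $\nabla^{-1}$ we get $gK=K_gK+Kg$. Now take $g=\chi(f)$.
\end{proof}

\begin{theorem}\label{th:twisted}
Let $\cM$ be the twisted regular module attached to admissible weights, and let $\cA=\cN\oplus\cM$ be the split null extension.
\begin{enumerate}
\item $\cA$ is a power-associative nilalgebra. For $f\in\cN$, $m\in\cM$, and $n\geq 2$,
\begin{equation}\label{eq:powers}
(f+m)^n=f^n+\bigl(nf^{n-1}+2n(n-1)f^{n-2}K_f\bigr)m.
\end{equation}
\item If the characteristic is not $3$, then $\cM$ is a faithful and absolutely irreducible $\cN$-module.
\item If the characteristic is not $3$ and $d\geq 2^{k+1}$, then $\cA^{(k)}$ is not nilpotent.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), fix $f\in\cN$, put $K=K_f$, and abbreviate $\varphi(f)$ to $\varphi$ for any polynomial $\varphi$. Consider the operators
\[
d_\varphi=\varphi'+2\varphi''K.
\]
If $\varphi$ and $\psi$ have no constant term, the first formula in Lemma \ref{le:parts} gives
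\[
\begin{split}
L_\varphi d_\psi&=(\varphi+2K\varphi')(\psi'+2\psi''K)\\
&=\varphi\psi'+2\varphi\psi''K+2K\varphi'\psi'+4K\varphi'\psi''K.
\end{split}
\]
Put $\chi=\varphi'\psi'$. By the second formula,
\[
\begin{split}
L_\varphi d_\psi+L_\psi d_\varphi
&=(\varphi\psi)'+2(\varphi\psi''+\varphi''\psi)K+4(K\chi+K\chi'K)\\
&=(\varphi\psi)'+2(\varphi\psi''+\varphi''\psi+2\varphi'\psi')K=d_{\varphi\psi}.
\end{split}
\]
The computation is valid after any extension of scalars, and $d_X=1$. So Lemma \ref{le:criterion} applies with $d_n=d_{X^n}$. This proves power-associativity and \eqref{eq:powers}. As $\cN^d=0$, the nilindex is at most $d+2$.

For (2), the module is faithful because $L_\mu[1]=3[\mu]$. For the same reason, $[1]$ generates $\cM$. If $t=\mu\nu$ with $\mu,\nu\neq 1$, then $\lambda(\nu)=-\lambda(\mu)\neq 0$, and \eqref{eq:table} gives
\begin{equation}\label{eq:eigen}
L_\mu L_\nu[1]=6\lambda(\mu)[1],\qquad L_\mu L_\nu[\mu]=-6\lambda(\mu)[\mu].
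\end{equation}
Let $m=\sum_\rho c_\rho[\rho]$ be an element outside $\FF[1]$. Choose $\nu$ of least degree among the monomials $\rho\neq 1$ with $c_\rho\neq 0$, and put $\mu=t/\nu$. In $\cR$ we have $\mu\rho=0$ unless $\rho$ divides $\nu$. Hence
\[
L_\mu m=3c_1[\mu]+2\lambda(\mu)c_\nu[1].
\]
The two eigenvalues in \eqref{eq:eigen} are different, so the submodule generated by $m$ contains $[1]$, and it is the whole $\cM$. The argument works over any extension field.

Finally, if $d\geq 2^{k+1}$, write $t=\mu\nu$ with both factors of degree at least $2^k$. Then $\mu,\nu\in\cN^{2^k}=\cN^{(k)}\subseteq\cA^{(k)}$. If $[1]\in\cA^{(j)}$ with $j<k$, then \eqref{eq:eigen} shows that $[1]\in\cA^{(j+1)}$. Thus $\mu$, $\nu$, and $[1]$ lie in $\cA^{(k)}$, and $(L_\mu L_\nu)^n[1]\neq 0$ for all $n$. This proves (3).
\end{proof}

\begin{corollary}\label{co:derived}
Let $\FF$ be a field of characteristic not $2$ or $3$. For any $k\geq 0$ there is a finite-dimensional commutative power-associative nilalgebra $\cA$ over $\FF$ such that $\cA^{(k)}$ is not nilpotent, and does not annihilate some irreducible power-associative $\cA$-module. In characteristic $0$ one may take $\dim\cA=2^{k+3}-3$.
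\end{corollary}
\begin{proof}
In characteristic $0$, use Example \ref{ex:weights}.(1) with $n=2^{k+1}-1$. Here $\dim\cN=2n$ and $\dim\cM=2n+1$. In general, use Example \ref{ex:weights}.(3) with $d=2^{k+1}$ over a large enough finite extension of $\FF$, and restrict scalars. If $\cA^{(k)}$ annihilated all the composition factors of $\cA$, as a module over itself, then it would be nilpotent.
\end{proof}

\begin{example}
For $t=yz$ in Example \ref{ex:weights}.(1), the algebra $\cN=\FF y\oplus\FF z$ has zero product, and the nonzero products in $\cA$ are
\[
y[1]=3[y],\qquad z[1]=3[z],\qquad y[z]=2[1],\qquad z[y]=-2[1].
\]
In characteristic not $3$ this is, up to a rescaling of the basis, Suttles' algebra. The next case, $t=y^2z$, gives a nilalgebra of dimension $9$ with a minimal ideal that is not annihilated by $\cA^2$.
\end{example}

In prime characteristic a single generator is enough. Hence Proposition \ref{pr:Engel} does not extend to the algebra generated by the multiplications by the powers of an element.

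\begin{corollary}\label{co:onegenerator}
In characteristic $p\geq 5$ there is a commutative power-associative nilalgebra of dimension $2p-1$ and nilindex $p$, containing an element $y$ such that $L_{y^2}-L_y^2$ is not nilpotent.
\end{corollary}
\begin{proof}
Use Example \ref{ex:weights}.(2), so that $\cB=\FF[y]/(y^p)$. The nilindex is $p$ by \eqref{eq:powers}. With $K=K_y$, Lemma \ref{le:parts} gives $yK-Ky=K^2$ and, on $\cM$,
\[
L_{y^2}-L_y^2=y^2+4Ky-(y+2K)^2=-6K^2.
\]
But $K[y^{i-1}]=\frac{1}{i}[y^i]$ for $0<i<p$, and $K[y^{p-1}]=[1]$. So $K$ is invertible.
\end{proof}

\bigskip

\section{Modules of nilindex four}\label{se:four}

A different construction gives examples in the variety considered in \cite{GGQ}. It is based on an irreducible space of operators with zero cube. For earlier examples of such spaces, see \cite{MOR}.

Let $Y$ be a vector space of dimension $5$, and $\ell$ a nonzero linear form on it. Let $\cN=Y\times Y$, with the product
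\[
(u,w)(u',w')=\bigl(0,\ell(u)u'+\ell(u')u\bigr).
\]
Then $\cN^2=0\times Y$ and $\cN\cN^2=0$. Let $\cM=\bigoplus_{i=0}^4\Lambda^iY$, and identify $\Lambda^5Y$ with $\Lambda^0Y=\FF$ by means of a determinant. For $m\in\Lambda^iY$, $0\leq i\leq 4$, define
\[
L_{(u,w)}m=
\begin{cases}
u\wedge m&\text{if $i\neq 2$,}\\
w\wedge m&\text{if $i=2$.}
\end{cases}
\]

\begin{theorem}\label{th:four}
The split null extension $\cN\oplus\cM$ is power-associative of nilindex $4$. The module $\cM$ is absolutely irreducible, and it is not annihilated by $\cN^2$.
\end{theorem}
\begin{proof}
Let $x=(u,w)$. On the way from $\Lambda^0Y$ to $\Lambda^5Y$, the operator $L_x$ multiplies successively by $u,u,w,u,u$. Any three cyclically consecutive steps include two multiplications by $u$ that are not separated by the identification of $\Lambda^5Y$ with $\FF$. Hence $L_x^3=0$.

The operator $L_{x^2}$ is the exterior multiplication by $2\ell(u)u$ on $\Lambda^2Y$, and is zero on the other summands. Therefore
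\[
L_{x^2}L_x=L_xL_{x^2}=L_{x^2}^2=0.
\]
For $z=x+m$ we get $z^2=x^2+2L_xm$ and $z^3=(L_{x^2}+2L_x^2)m$, and then
\[
zz^3=z^2z^2=z^2z^3=z^3z^3=0.
\]
This holds after any extension of scalars. As $z^3\neq 0$ for $x=(u,0)$ and $m\in\Lambda^4Y$ with $u\wedge m\neq 0$, the first assertion follows.

Now let $m\in\cM$ have a nonzero component $m_i\in\Lambda^iY$. A suitable product of $5-i$ operators sends $m_i$ to $1\in\Lambda^0Y$, and the other components into $\bigoplus_{j\neq 0}\Lambda^jY$. If $e_1,\dots,e_5$ is a basis of $Y$, the operator
\[
L_{(e_5,0)}L_{(e_4,0)}L_{(0,e_3)}L_{(e_2,0)}L_{(e_1,0)}
\]
is a nonzero multiple of the projection onto $\Lambda^0Y$. So any nonzero submodule contains $1$, which generates $\cM$. The same holds over any extension field. Finally, $\cN^2\cM=\Lambda^3Y\neq 0$.
\end{proof}

\bigskip

\section{Simple nil superalgebras}\label{se:super}

The algebras obtained so far are solvable, because $\cM^2=0$. To get simplicity, the algebra that acts on a module must be recovered from products of elements of the module. We achieve this with an odd module.

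\begin{df}\label{df:S}
Let $E\neq 0$ be a finite-dimensional vector space with a nondegenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$, and let $T$ be an invertible operator on $E$ with $\langle Tu,v\rangle=-\langle u,Tv\rangle$ for all $u,v$. Let $\overline{E}=\{\bar u\mid u\in E\}$ be a copy of $E$. Denote by $\cS(E,T)$ the commutative superalgebra with even part $E$, odd part $\overline{E}\oplus\FF c$, and products
\[
uc=\overline{Tu},\qquad u\bar v=\langle u,v\rangle c,\qquad c\bar v=v,\qquad uv=\bar u\bar v=cc=0,
\]
for $u,v\in E$.
\end{df}

Such pairs exist, over any field, in any even dimension. Take $E=U\oplus U^*$ with its hyperbolic form, and let $T$ be $1$ on $U$ and $-1$ on $U^*$.

\begin{remark}
If $\dim E=2$, the even part acts on the odd part by Suttles' operators. With the odd part suitably identified, its product is $T$ composed with the alternating map called $q$ in \cite[\S 3.1]{NU}. That paper combines two copies of $q$ by means of a space of nilpotent matrices, and tensors with a symplectic plane. Here there is only one copy, the matrix $T$ is invertible, and $G_\od$ takes the place of the plane.
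\end{remark}

\begin{theorem}\label{th:main}
Let $\cS=\cS(E,T)$.
\begin{enumerate}
\item $\cS$ is simple. In fact, it has no nonzero proper ideals, graded or not.
\item $G(\cS)$ satisfies the identities $x^2x^2=-4x^4$, and $x^ix^j=0$ for $i+j\geq 5$.
\item If the characteristic of $\FF$ is $5$, then $\cS$ is a simple commutative power-associative superalgebra of nilindex at most $5$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), let $s=u+\bar v+\alpha c$ be a nonzero element of an ideal $I$. If $u=v=0$, then $c\in I$. Otherwise $I$ contains $s'=cs=v+\overline{Tu}$, and hence also
\[
ws'=\langle w,Tu\rangle c\qquad\text{and}\qquad s'\bar w=\langle v,w\rangle c
\]
for all $w\in E$. Again $c\in I$. Then $I$ contains $Ec=\overline{E}$ and $c\overline{E}=E$, so $I=\cS$.

For (2), write the elements of $G(\cS)$ as triples $(a,b,\gamma)$, with $a\in G_\ev\otimes E$, $b\in G_\od\otimes E$, and $\gamma\in G_\od$. Extend $T$ to $G\otimes E$ by $T(g\otimes u)=g\otimes Tu$, and the form by $\langle g\otimes u,h\otimes v\rangle=gh\langle u,v\rangle$. The product of $G(\cS)$ becomes
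\[
(a,b,\gamma)(a',b',\gamma')=\bigl(\gamma b'+\gamma'b,\ \gamma Ta'+\gamma'Ta,\ \langle a,b'\rangle+\langle a',b\rangle\bigr).
\]
Fix $x=(a,b,\gamma)$, and put $\beta=\langle a,b\rangle$. Both $\beta$ and $\gamma$ are odd, so
\[
\beta^2=\gamma^2=\beta\gamma+\gamma\beta=0.
\]
The coordinates of $b$ anticommute, those of $a$ are central, the form is symmetric, and $T$ is skew. Hence
\[
\langle b,b\rangle=0,\qquad \langle a,Ta\rangle=0,\qquad \langle a,Tb\rangle+\langle Ta,b\rangle=0.
\]
With these rules we compute:
\[
\begin{split}
x^2&=2(\gamma b,\gamma Ta,\beta),\\
x^3&=2\bigl(\beta b,\ \beta Ta,\ \gamma\langle a,Ta\rangle+\gamma\langle b,b\rangle\bigr)=2(\beta b,\beta Ta,0),\\
x^4&=2\bigl(\gamma\beta Ta,\ \gamma\beta Tb,\ \beta\langle a,Ta\rangle+\beta\langle b,b\rangle\bigr)=2\gamma\beta(Ta,Tb,0),\\
x^5&=2\gamma\beta\bigl(0,\ 0,\ \langle a,Tb\rangle+\langle Ta,b\rangle\bigr)=0.
\end{split}
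\]
On the other hand,
\[
\begin{split}
x^2x^2&=8(\beta\gamma Ta,\beta\gamma Tb,0)=-4x^4,\\
x^2x^3&=4\bigl(0,\ 0,\ (\beta\gamma+\gamma\beta)\langle b,Ta\rangle\bigr)=0.
\end{split}
\]
In $x^3x^3$, $x^2x^4$, $x^3x^4$, and $x^4x^4$, every term contains $\beta$ twice or $\gamma$ twice, so these products vanish too. Nothing changes after an extension of scalars, and (2) is proved.

In characteristic $5$ we have $-4=1$, so (2) gives $x^ix^j=x^{i+j}$ for all $i,j$, and $x^5=0$. Together with (1), this is (3).
\end{proof}

\begin{corollary}\label{co:main}
Over any field of characteristic $5$, and for any $n\geq 1$, there is a commutative power-associative nil superalgebra, with even part of dimension $2n$ and odd part of dimension $2n+1$, that is simple and hence not solvable.
\end{corollary}

\begin{remark}
The operator $L_c$ is not nilpotent, as $L_c^2$ restricts to $T$ on $E$. This agrees with Proposition \ref{pr:Engel}, because $c$ enters the envelope only with an odd coefficient. Thus the parity of $c$ is essential. Nor does the envelope give a counterexample to Albert's problem: its finitely generated subalgebras are solvable, since they involve only finitely many generators of $G$.
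\end{remark}

\bigskip

\section{The five-dimensional case}\label{se:five}

For $n=1$, the superalgebra in Corollary \ref{co:main} has the same dimension as Suttles' algebra. Our last result shows that nothing smaller is possible, and explains the appearance of the prime $5$.

\begin{proposition}\label{pr:five}
Let $\cS$ be a finite-dimensional commutative power-associative nil superalgebra with $\cS^2=\cS$ and $\cS_\od\neq 0$. Then $\dim\cS_\ev\geq 2$ and $\dim\cS_\od\geq 3$. If $\dim\cS=5$, then the characteristic of $\FF$ is $5$.
\end{proposition}
\begin{proof}
We may assume that $\FF$ is algebraically closed. For $v\in\cS_\ev$, let $L_v$ denote the action on the module $\cS_\od$. These operators are nilpotent by Proposition \ref{pr:Engel}. But $\cS_\ev\cS_\od=\cS_\od$, so they do not generate a nilpotent algebra. Hence they form a space of dimension at least $2$. A space of nilpotent $2\times 2$ matrices has dimension at most $1$, and the two bounds follow.

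Assume now that $\dim\cS_\ev=2$ and $\dim\cS_\od=3$, so that $L_v^3=0$ for all $v$. If $v^2\neq 0$ for some $v\in\cS_\ev$, then $\{v,v^2\}$ is a basis of $\cS_\ev$ and $v^3=0$. By \eqref{eq:module}, $L_vL_{v^2}=4L_{v^2}L_v$, so these two nilpotent operators generate a nilpotent algebra. This contradiction shows that $\cS_\ev^2=0$. Therefore the product induces a surjective map $\Lambda^2\cS_\od\rightarrow\cS_\ev$, whose kernel has dimension $1$.

Let $\xi,\eta$ be two generators of $G$, and take $x=1\otimes v+\xi\otimes m+\eta\otimes n$, with $v$ even and $m,n$ odd. The coefficients of $\xi\eta$ in $x^2x^2=x^4$ give
\[
4(L_vm)(L_vn)=m(L_v^2n)+(L_v^2m)n.
\]
For $n=L_vm$ this becomes
\begin{equation}\label{eq:five}
5\,(L_vm)(L_v^2m)=0.
\end{equation}

If $L_v^2=0$ for all $v$, the operators $L_v$ would anticommute and generate a nilpotent algebra. So the elements $v$ with $L_v^2\neq 0$ form a dense subset of $\cS_\ev$, and they span it. For any such $v$, choose $m$ with $L_v^2m\neq 0$. The image of $L_v$ is then the plane spanned by $L_vm$ and $L_v^2m$. If the characteristic is not $5$, equation \eqref{eq:five} shows that $L_vm\wedge L_v^2m$ spans the kernel above. Hence this plane does not depend on $v$, which contradicts $\cS_\ev\cS_\od=\cS_\od$.
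\end{proof}

\begin{remark}
We do not know whether there are simple finite-dimensional commutative power-associative nil superalgebras in characteristic different from $2$ and $5$.
\end{remark}

\bigskip

\end{document}
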